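\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hbar}{\overline H}

\title[A short proof of the optimal rate]{A short proof that the rate $\eps^{1/3}$ is optimal in periodic homogenization of nonconvex Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jang, Sun, Tran and Yu proved that the rate $O(\eps^{1/3})$ in periodic homogenization of coercive Hamilton--Jacobi equations cannot be improved in dimension three or higher.
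We give a short proof, in which the Hamiltonian has a closed formula and the lower bound comes from one smooth test function.
The same argument improves their logarithmic factor in dimension two.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H=H(z,p)\in C^{0,1}(\R^n\times\R^n)$ is $\Z^n$-periodic in $z$ and coercive in $p$, and $g\in\BUC(\R^n)\cap\Lip(\R^n)$.
For $\eps\in(0,1)$, we compare the viscosity solution of
\begin{equation}\label{eq:micro}
\begin{cases}
 u^\eps_t+H\left(\frac z\eps,Du^\eps\right)=0\qquad&\text{in }\R^n\times(0,\infty),\\
 u^\eps(z,0)=g(z)&\text{on }\R^n
\end{cases}
\end{equation}
with its limit as $\eps\to0$, which by \cite{LPV,Evans} is the viscosity solution of
\begin{equation}\label{eq:eff}
\begin{cases}
 u_t+\Hbar(Du)=0\qquad&\text{in }\R^n\times(0,\infty),\\
 u(z,0)=g(z)&\text{on }\R^n.
\end{cases}
\end{equation}
Here $\Hbar(p)$ is the unique constant for which the cell problem $H(z,p+Dv)=\Hbar(p)$ has a periodic Lipschitz viscosity solution $v$.
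Both Cauchy problems have unique solutions, and satisfy the comparison principle, in $\BUC(\R^n\times[0,T])$ for every $T>0$; see \cite{Tran}.
For all such $H$ and $g$, there is $C=C(H,g)$ with
\begin{equation}\label{eq:CDI}
 \|u^\eps-u\|_{L^\infty(\R^n\times[0,1])}\le C\eps^{1/3}\qquad(0<\eps<1).
\end{equation}
This is the estimate of Capuzzo-Dolcetta and Ishii \cite{CDI}, in the form given for the Cauchy problem in \cite[Chapter 4]{Tran}.

\subsection{Main results}

Our purpose is to give a simple proof of \cite[Theorem 1.1]{JSTY}, which says that \eqref{eq:CDI} is sharp.
We obtain it with an explicit lower constant and for all $\eps\in(0,1)$.

\begin{theorem}\label{thm:3D}
Let $n=3$.
For some periodic, coercive and nonconvex $H\in C^{0,1}(\R^3\times\R^3)$, some $g\in\BUC(\R^3)\cap\Lip(\R^3)$ and some $C>0$,
\[
 \frac1{16}\,\eps^{1/3}\le\|u^\eps-u\|_{L^\infty(\R^3\times[0,1])}\le C\eps^{1/3}
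 \qquad(0<\eps<1).
\]
\end{theorem}

The example is \eqref{eq:h}--\eqref{eq:H} below.
It extends to $n>3$ by adding variables on which the solutions do not depend.
The method also gives the following result, which is \cite[Theorem 1.2]{JSTY} when $\beta=4/3$.

\begin{theorem}\label{thm:2D}
Let $n=2$ and $\beta>1/3$.
For some periodic, coercive and nonconvex $H\in C^{0,1}(\R^2\times\R^2)$, some $g\in\BUC(\R^2)\cap\Lip(\R^2)$ and some $c,\eps_0>0$,
\[
 \|u^\eps-u\|_{L^\infty(\R^2\times[0,1])}\ge c\,\frac{\eps^{1/3}}{\log^{\beta}(e+\eps^{-1})}
 \qquad(0<\eps\le\eps_0).
\]
\end{theorem}

\subsection{Relevant literature}

For convex $H$, the optimal rate is $O(\eps)$ \cite{TY}.
Cooperman \cite{Coop} showed that this fails without convexity: he built differential games with error of order $\eps^{1/2}$, in which one player has to switch between two families of lanes.
Jang, Sun, Tran and Yu \cite{JSTY} then found the optimal exponents, namely $1/2$ for $n=1$ and $1/3$ for $n\ge2$.
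We do not revisit the case $n=1$.
Related rates with a vanishing viscosity term are studied in \cite{LWZ}.

The only earlier proof of Theorem \ref{thm:3D} that we know is the one in \cite{JSTY}, and our example owes its design to that paper.
From it we take the single fast variable $y$, the truncated cone as initial datum, and the dyadic rings in momentum space, each carrying about $N$ bumps of size $1/N$.
The requirement that each momentum miss the bumps for some $y$, and the balance $N^{-3}\sim\eps$, also come from \cite{JSTY}.

In \cite{JSTY}, the bumps on a ring sit at the vertices of two interlaced polygons, and $y$ switches between them.
Each polygon yields a nonsmooth subsolution of an auxiliary equation.
These two subsolutions are compared through support functions and glued across a potential barrier in $y$.
The resulting long-time estimate for an unbounded solution is then transferred to \eqref{eq:micro} by scaling and finite speed of propagation.

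We make two changes.
First, we use one polygon and let it \emph{rotate} with $y$, so that a smooth function can follow a single vertex.
Second, we do not ask this function to be a subsolution.
Its $y$-derivative is large in general, but \emph{the periodicity of $u^\eps$ forces it to be bounded at a point of contact}, which is the only place where it matters.
The auxiliary equations, the support functions, the gluing, the barrier and the transfer step are then all unnecessary.
We also compute $\Hbar$ without constructing correctors.

\subsection{Open problems}

Whether the error is always $o(\eps^{1/3})$ when $n=2$ is \cite[Open Problem 1.2]{JSTY}.
We do not settle this.
By Theorem \ref{thm:2D}, a general estimate cannot gain a power of the logarithm larger than $1/3$.

\subsection*{Organization of the paper}

Section \ref{sec:3D} contains the proof of Theorem \ref{thm:3D}, and Section \ref{sec:2D} adapts it to Theorem \ref{thm:2D}.
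As in \cite{JSTY}, the upper bound in Theorem \ref{thm:3D} is an instance of \eqref{eq:CDI}.
For readers who prefer not to rely on that estimate, Appendix \ref{app} proves it directly for our example.

\section{The three-dimensional case}\label{sec:3D}

Write $z=(X,y)$ and $p=(P,q)$, with $X,P\in\R^2$ and $y,q\in\R$.
We identify $\R^2$ with $\C$, so that $P^N$ is a complex power, while $P\cdot X$ is the Euclidean inner product.

\subsection{Construction of $H$}

Define
\begin{equation}\label{eq:h}
 h(y,P)=\sup_{N\in\{1,2,4,8,\dots\}}\ \frac1N\Bigl(1-\bigl|P^N-3e^{2\pi iy}\bigr|\Bigr)_+
\end{equation}
and
\begin{equation}\label{eq:H}
 H(z,p)=(|p|-4)_+-h(y,P),\qquad g(z)=4\min\{|X|,1\}.
\end{equation}
Clearly $0\le h\le1$, and $h$ is $1$-periodic in $y$.

\begin{lemma}\label{lem:h}
The function $h$ is $6\pi$-Lipschitz in $y$ and $4$-Lipschitz in $P$, and
\begin{equation}\label{eq:min}
 \min_{y\in\R}h(y,P)=0\qquad\text{for every }P.
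\end{equation}
\end{lemma}

\begin{proof}
Let $h_N$ be the term of index $N$ in \eqref{eq:h}.
It is locally Lipschitz, and it vanishes unless
\begin{equation}\label{eq:ring}
 2<|P|^N<4.
\end{equation}
Under \eqref{eq:ring} we have $|P|^{N-1}<4$.
Hence $|D_Ph_N|\le4$ and $|\partial_yh_N|\le6\pi$ almost everywhere, and these Lipschitz bounds pass to the supremum.

Fix $P$.
Doubling $N$ squares $|P|^N$, so at most one power of two satisfies \eqref{eq:ring}.
If none does, then $h(\cdot,P)\equiv0$.
If $N$ does, then $h(y,P)=0$ when $e^{2\pi iy}=-P^N/|P|^N$.
\end{proof}

Thus $H$ is globally Lipschitz, $\Z^3$-periodic and coercive.
It is nonconvex in $p$ for every $z$, since its values at $p=(re^{2\pi iy},0)$ for $r=0,1,3$ are $0,0,-1$.

We record two properties of the solution of \eqref{eq:micro}:
\begin{equation}\label{eq:basic}
 u^\eps(X,y+\eps,t)=u^\eps(X,y,t),\qquad u^\eps(z,t)\ge g(z).
\end{equation}
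The first follows from uniqueness, as $g$ does not depend on $y$.
The second follows from comparison: $g$ is $4$-Lipschitz and $H(z,p)\le0$ for $|p|\le4$, so $g$ is a stationary subsolution.

\subsection{An explicit test function}

\begin{proposition}\label{prop:lower}
If $N$ is a power of two and $N^3\eps\ge8$, then $u^\eps\bigl(0,\frac12\bigr)\ge\frac1{4N}$.
\end{proposition}

\begin{proof}
Set
\[
 \phi(X,y,t)=\frac{t-t^2}{N}+\gamma(y)\cdot X,
 \qquad
 \gamma(y)=3^{1/N}e^{2\pi iy/(N\eps)}.
\]
Then $|\gamma|\le3$ and $\gamma(y)^N=3e^{2\pi iy/\eps}$, so
\begin{equation}\label{eq:peak}
 h\bigl(y/\eps,\gamma(y)\bigr)\ge\frac1N\qquad\text{for every }y\in\R.
\end{equation}
Since $\phi(0,0,\frac12)=\frac1{4N}$, it suffices to show that $\phi\le u^\eps$ on $Q=\{|X|\le1\}\times\R\times[0,1]$.

Suppose not.
The function $\phi-u^\eps$ is $N\eps$-periodic in $y$, so it has a positive maximum over $Q$ at some $(X_0,y_0,t_0)$.
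On $Q$ we have $u^\eps\ge4|X|$ by \eqref{eq:basic}, and hence $\phi-u^\eps\le(t-t^2)/N-|X|$.
Therefore
\[
 0<t_0<1,\qquad|X_0|<\frac1{4N}.
\]
In particular, the maximum point is interior to $Q$.

Because $u^\eps$ is $\eps$-periodic in $y$, maximality gives
\[
 \phi(X_0,y_0\pm\eps,t_0)\le\phi(X_0,y_0,t_0).
\]
By Taylor's formula, these two inequalities imply
\[
 |\phi_y(X_0,y_0,t_0)|
 \le\frac\eps2\,\|\gamma''\|_{L^\infty}|X_0|
 \le\frac\eps2\cdot\frac{12\pi^2}{N^2\eps^2}\cdot\frac1{4N}
 =\frac{3\pi^2}{2N^3\eps}<2.
\]
As $D_X\phi=\gamma$, we get $|D\phi|\le\sqrt{13}<4$ at $(X_0,y_0,t_0)$.
The supersolution inequality for $u^\eps$ at this point, together with \eqref{eq:peak}, now yields
\[
 0\le\phi_t+H\Bigl(\frac{(X_0,y_0)}\eps,D\phi\Bigr)
 =\frac{1-2t_0}N-h\bigl(y_0/\eps,\gamma(y_0)\bigr)
 \le-\frac{2t_0}N<0,
\]
a contradiction.
\end{proof}

\subsection{The cell problems and $\Hbar$}

\begin{lemma}\label{lem:flat}
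We have $\Hbar(p)=0$ for $|p|\le4$.
Consequently, $u(z,t)=g(z)$.
\end{lemma}

\begin{proof}
Fix $p=(P,q)$ with $|p|\le4$.
The one-dimensional cell problem
\[
 \bigl(|(P,q+v'(y))|-4\bigr)_+-h(y,P)=\lambda\qquad\text{in }\T
\]
has a Lipschitz viscosity solution $v$ for some $\lambda\in\R$.
Viewed as a function of $z$, $v$ solves the cell problem for $H$ at $p$, so $\lambda=\Hbar(p)$.
Testing with a constant at a minimum point $y_0$ of $v$ gives $\lambda\le-h(y_0,P)\le0$.
On the other hand, the equation holds almost everywhere, so $\lambda\ge-h(y,P)$ for almost every $y$, and then for every $y$ by continuity.
By \eqref{eq:min}, $\lambda=0$.

Since $g$ is $4$-Lipschitz, it is a stationary solution of \eqref{eq:eff}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3D}}

Take $H$ and $g$ from \eqref{eq:H}.
Given $\eps\in(0,1)$, let $N$ be the power of two with $2\eps^{-1/3}\le N<4\eps^{-1/3}$.
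By Proposition \ref{prop:lower} and Lemma \ref{lem:flat},
\[
 u^\eps\bigl(0,\tfrac12\bigr)-u\bigl(0,\tfrac12\bigr)\ge\frac1{4N}>\frac{\eps^{1/3}}{16}.
\]
The upper bound is \eqref{eq:CDI}, or Proposition \ref{prop:upper} below. \qed

\section{The two-dimensional case}\label{sec:2D}

Now $X$ and $P$ are real numbers.
Following \cite[Section 3]{JSTY}, we replace the rings by disjoint intervals with summable lengths, and we use a parabolic profile on each interval.
The profile in \cite{JSTY} vanishes at the ends of its interval.
Ours is flatter, and this accounts for the smaller power of the logarithm.

\begin{proof}[Proof of Theorem \ref{thm:2D}]
For $j\ge1$, let $\delta_j=2^{-j}$ and $\ell_j=\ell_*j^{-3\beta}$, where $\ell_*>0$ is fixed by $\sum_j\ell_j=1/4$.
Choose pairwise disjoint intervals $J_j=(a_j-2\ell_j,a_j+2\ell_j)\subset(0,1)$.
Define $H$ and $g$ by \eqref{eq:H}, now with
\[
 h(y,P)=\sup_{j\ge1}\ \min\left\{\dist(P,\R\setminus J_j),\
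 \delta_j\Bigl|\cos\Bigl(\pi y-\pi\frac{P-a_j}{\delta_j}\Bigr)\Bigr|\right\}.
\]
This function is nonnegative, bounded, $1$-periodic in $y$, and $\pi$-Lipschitz in each variable.
It satisfies \eqref{eq:min}, because each $P$ lies in at most one $J_j$.
Hence \eqref{eq:basic} and Lemma \ref{lem:flat} hold, with the same proofs.
The function $P\mapsto H(z,(P,0))$ vanishes on $[-4,0]$ and is negative somewhere in $J_1$, so it is not convex.

Let $j$ be the least index with $\delta_j^3\le\ell_j\eps$, and write $\delta,\ell,a$ for $\delta_j,\ell_j,a_j$.
Since $j\to\infty$ as $\eps\to0$, we have $j\ge2$ and $\delta\le\ell$ for small $\eps$.
Minimality gives $8\delta^3>\ell_{j-1}\eps\ge\ell\eps\ge\delta\eps$.
Thus $8\delta^2>\eps$, so $j\le C\log(e+\eps^{-1})$, and
\begin{equation}\label{eq:delta}
 \delta>\frac12(\ell\eps)^{1/3}\ge c\,\frac{\eps^{1/3}}{\log^\beta(e+\eps^{-1})}.
\end{equation}

We use the variable $s=\delta y/\eps$, in which $u^\eps$ is $\delta$-periodic.
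Consider
\[
 \phi=\delta(t-t^2)\Bigl(1-\frac{s^2}\ell\Bigr)+(a+s)X
 \qquad\text{on }Q=\{|X|\le1,\ |s|\le\ell,\ 0\le t\le1\}.
\]
On $Q$ we have $0<1-s^2/\ell\le1$, $0<a+s<1$ and $h(y/\eps,a+s)\ge\delta$.

Suppose that $\phi-u^\eps$ has a positive maximum over $Q$, attained at $(X_0,s_0,t_0)$, and put $\theta=\delta(t_0-t_0^2)\le\delta/4$.
By \eqref{eq:basic}, $3|X_0|<\theta$.
In particular, $0<t_0<1$ and $|X_0|<1$.
For $X=X_0$ and $t=t_0$, $\phi$ is a concave parabola in $s$ whose vertex $s_*=\ell X_0/(2\theta)$ satisfies $|s_*|<\ell/6$.
Some point of $s_0+\delta\Z$ lies within $\delta/2$ of $s_*$, and hence in $(-\ell,\ell)$.
As $u^\eps$ takes the same value there as at $s_0$, maximality forces $|s_0-s_*|\le\delta/2$.
So the maximum point is interior to $Q$, and at this point
\[
 |\phi_y|=\frac\delta\eps\cdot\frac{2\theta}\ell\,|s_0-s_*|\le\frac{\delta^3}{4\ell\eps}\le\frac14.
\]
Thus $|D\phi|<4$ there, and the supersolution inequality gives the contradiction
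\[
 0\le\delta(1-2t_0)\Bigl(1-\frac{s_0^2}\ell\Bigr)-\delta<0.
\]
Therefore $u^\eps\ge\phi$ on $Q$, and $u^\eps(0,\frac12)-u(0,\frac12)\ge\delta/4$.
The theorem follows from \eqref{eq:delta}.
\end{proof}

\appendix
\section{A direct proof of the upper bound}\label{app}

We smooth the initial datum at the scale $\eps^{1/3}$, the scale that appears in \cite{CDI}.
We then turn an approximate maximum into a true one by a penalization, in the spirit of Ekeland's principle \cite{Ekeland}.
We use the standard consequence of coercivity that $\|Du^\eps\|_{L^\infty(\R^3\times[0,\infty))}\le L$ for some $L>0$ independent of $\eps$; see \cite[Chapter 1]{Tran}.

\begin{proposition}\label{prop:upper}
For $H$ and $g$ given by \eqref{eq:h}--\eqref{eq:H}, there is $C>0$ such that $0\le u^\eps-g\le C\eps^{1/3}$ on $\R^3\times[0,1]$ for all $\eps\in(0,1)$.
\end{proposition}

\begin{proof}
Since $H(z,0)=0$, comparison and \eqref{eq:basic} give $g\le u^\eps\le4$.
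Put $\delta=\eps^{1/3}$, $A=50\sqrt L$ and $\psi(X)=4(|X|^2+\delta^2)^{1/2}$.
Then $g\le\psi\le4|X|+4\delta$, and $D\psi$ is $(4/\delta)$-Lipschitz.
The function
\[
 \Phi(X,y,t)=u^\eps(X,y,t)-\psi(X)-A\delta t
\]
is periodic in $y$ and tends to $-\infty$ as $|X|+t\to\infty$.
It therefore attains its maximum $m$ over $\R^3\times[0,\infty)$ at some $(X_0,y_0,t_0)$.
We claim that $m\le L\eps$.

Suppose that $m>L\eps$.
By \eqref{eq:min}, there is $y_*\in[y_0,y_0+\eps]$ with $h(y_*/\eps,D\psi(X_0))=0$.
Let $(X_1,y_1,t_1)$ maximize
\[
 \Phi(X,y,t)-\frac{|X-X_0|^2}\delta-\frac{|y-y_*|^2}{\delta^5}
\]
over $\R^3\times[0,\infty)$.
The maximum value is at least $\Phi(X_0,y_*,t_0)\ge m-L\eps>0$.
As $\Phi\le0$ at $t=0$, we have $t_1>0$.
As $\Phi\le m$, each penalty term is at most $L\eps=L\delta^3$ at the maximum point, so
\[
 |X_1-X_0|\le\sqrt L\,\delta^2,\qquad\frac{|y_1-y_*|}\eps\le\sqrt L\,\delta.
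\]
Hence $P_1=D\psi(X_1)+2(X_1-X_0)/\delta$ satisfies $|P_1-D\psi(X_0)|\le6\sqrt L\,\delta$.
The subsolution inequality at $(X_1,y_1,t_1)$, the bound $H\ge-h$ and Lemma \ref{lem:h} give
\[
 A\delta\le h(y_1/\eps,P_1)\le(6\pi+24)\sqrt L\,\delta<A\delta.
\]
This contradiction proves the claim.

It follows that $u^\eps\le4|X|+(4+A+L)\delta$ for $t\le1$.
Together with $u^\eps\le4$, this gives $u^\eps\le g+(4+A+L)\eps^{1/3}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CDI}
I. Capuzzo-Dolcetta and H. Ishii,
\emph{On the rate of convergence in homogenization of Hamilton--Jacobi equations},
Indiana Univ. Math. J. \textbf{50} (2001), no. 3, 1113--1129.

\bibitem{Coop}
W. Cooperman,
\emph{Slow periodic homogenization for Hamilton--Jacobi equations},
arXiv:2302.01879.

\bibitem{Ekeland}
I. Ekeland,
\emph{On the variational principle},
J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem{Evans}
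L. C. Evans,
\emph{Periodic homogenisation of certain fully nonlinear partial differential equations},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{120} (1992), 245--265.

\bibitem{JSTY}
J. Jang, Q. Sun, H. V. Tran and Y. Yu,
\emph{Optimal convergence rates in periodic homogenization of nonconvex Hamilton--Jacobi equations},
arXiv:2608.18032.

\bibitem{LPV}
P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan,
\emph{Homogenization of Hamilton--Jacobi equations},
unpublished manuscript, 1987.

\bibitem{LWZ}
G. Liu, Z. Wang and J. Zhang,
\emph{Convergence rate of periodic homogenization for Hamilton--Jacobi equations with supercritical viscosity},
arXiv:2611.20638.

\bibitem{Tran}
H. V. Tran,
\emph{Hamilton--Jacobi Equations: Theory and Applications},
Graduate Studies in Mathematics, vol. 213, American Mathematical Society, 2021.

\bibitem{TY}
H. V. Tran and Y. Yu,
\emph{Optimal convergence rate for periodic homogenization of convex Hamilton--Jacobi equations},
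arXiv:2112.06896.

\end{thebibliography}

\end{document}
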